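\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[On the existence of extremal maps]{On the existence of extremal maps for squeezing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng, Guan and Zhang that the supremum defining the squeezing function of a bounded domain is attained. An embedding and its rescaled inverse are joined into one map of a fixed product domain, whose Jacobian at the base point is a power of the squeezing radius. A single passage to the limit then gives all the properties of an extremal map. The proof needs neither degree theory nor Rouch\'e's theorem in several variables, and it makes no assumption on the boundary.
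\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

One way to compare a bounded domain with the ball is to embed it in the ball and ask how much of the ball the image can fill. Building on work of Liu, Sun and Yau \cite{LSY} and of Yeung \cite{Yeung}, Deng, Guan and Zhang \cite{DGZ} turned this question into a biholomorphic invariant.

Write $B^n$ for the unit ball of $\mathbb{C}^n$, and $J_F$ for the Jacobian determinant of a holomorphic map $F$. An \emph{embedding} of a domain in $\mathbb{C}^n$ is a biholomorphic map onto an open subset of $\mathbb{C}^n$. Thus embeddings are open and have zero-free Jacobians. They are the same as injective holomorphic maps into $\mathbb{C}^n$ (see \cite[Chapter I]{FG}).

\begin{defn}[\cite{DGZ}]\label{def:squeezing}
For a bounded domain $D\subset\mathbb{C}^n$ and $x\in D$, put
$$s_D(x)=\sup\{r>0:\ rB^n\subset f(D)\text{ for an embedding }f:D\to B^n\text{ with }f(x)=0\}.$$
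The function $s_D$ is the \emph{squeezing function} of $D$. An embedding that realizes the supremum is an \emph{extremal map} at $x$.
\end{defn}

Affine embeddings show that $0<s_D\leq1$. The basic theorem of \cite{DGZ}, which we reprove here, says that extremal maps always exist. A maximizing sequence has a limit by Montel's theorem. The difficulty is to show that the limit is injective and that its image has lost no point of the ball.

The proof in \cite{DGZ} treats these two problems separately. Injectivity comes from a generalized Hurwitz theorem, proved with a limit of local inverses and Lloyd's version of Rouch\'e's theorem \cite{Lloyd}, which rests on mapping degree. The image is then controlled by extracting further limits of inverses on each of an increasing sequence of balls. This scheme is followed for polydiscs in \cite{GP}, and a quasiconformal analogue appears in \cite{BKMV}. The shortest version we know is that of Rong and Yang \cite[Theorems 2.1 and 3.4]{RY}, written out for Fridman's invariant. They take a limit of the embeddings and then a limit of the inverses on increasing domains. They bound the Jacobians by Cauchy's inequality, and apply a quoted Hurwitz theorem in several variables to each limit. In both \cite{DGZ} and \cite{RY}, one more argument is needed to keep the limit of the inverses inside the domain (Remark \ref{rem:range}).

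We treat the two problems as one. If $f(x)=0$ and $rB^n\subset f(D)\subset B^n$, then
$$(z,w)\longmapsto\bigl(f(z),f^{-1}(rw)\bigr)$$
embeds $D\times B^n$ in $B^n\times D$, and its Jacobian at $(x,0)$ equals $r^n$. Neither of these domains depends on $f$ or $r$, so no exhaustion is needed. The Jacobian is known exactly, so no estimate is needed. All that remains is one application of a classical lemma on limits of embeddings, which we prove in full from the one-variable Hurwitz theorem. Our contribution is this reduction to a single map, which we have not seen elsewhere.

The proof occupies \S\ref{sec:existence}. In \S\ref{sec:consequences} we note that it also gives the generalized Hurwitz theorem of \cite{DGZ} and works for every bounded model domain. The independent \S\ref{sec:continuity} records short derivations of the results of \cite{DGZ} on continuity and on planar boundary behavior.

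\section{Limits of embeddings and the existence of extremal maps}\label{sec:existence}

In this section we prove the following theorem.

\begin{thm}[{\cite[Theorem 2.1]{DGZ}}]\label{thm:main}
Every bounded domain $D\subset\mathbb{C}^n$ has an extremal map at each point $x\in D$. That is, there is an embedding $f:D\to B^n$ with $f(x)=0$ and $s_D(x)B^n\subset f(D)$.
\end{thm}

Besides the inverse function theorem, we use two standard facts. \emph{Montel's theorem}: a uniformly bounded sequence of holomorphic maps on a domain has a subsequence that converges locally uniformly, together with its derivatives. \emph{Hurwitz's theorem}: a locally uniform limit of zero-free holomorphic functions on a disc in $\mathbb{C}$ is zero-free or identically zero.

We need one lemma. Its two steps are taken from the proof of H.~Cartan's theorem on limits of automorphisms, as presented in \cite[Chapter 5]{Nar}.

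\begin{lem}\label{lem:limit}
Let $U$ and $V$ be domains in $\mathbb{C}^m$, and let embeddings $F_k:U\to V$ converge locally uniformly to $F:U\to\mathbb{C}^m$. If $J_F\not\equiv0$, then $F$ is an embedding and $F(U)\subset V$.
\end{lem}

\begin{proof}
The zero-free functions $J_{F_k}$ converge locally uniformly to $J_F$. If $J_F$ vanished at a point, Hurwitz's theorem on the complex lines through that point would make it vanish on a ball, and hence on $U$. So $J_F$ has no zeros.

Let $a\in U$. Since $F'(a)$ is invertible, every small enough closed ball $K\subset U$ centered at $a$ satisfies $F(a)\notin F(\partial K)$. For such a ball,
\begin{equation}\label{eq:persist}
F(a)\in F_k(K)\quad\text{for all large }k.
\end{equation}
Indeed, $\|F_k-F(a)\|$ tends to $0$ at $a$, while its minimum on $\partial K$ has a positive limit. For large $k$, its minimum on $K$ is therefore attained at an interior point. As $F_k$ is open, this minimum is $0$.

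By \eqref{eq:persist}, $F(a)\in V$. If $F(a)=F(b)$ with $a\neq b$, then \eqref{eq:persist} for disjoint balls about $a$ and $b$ contradicts the injectivity of $F_k$. So $F$ is injective with zero-free Jacobian, and hence is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s=s_D(x)$. Choose positive numbers $r_k\to s$ and embeddings $f_k:D\to B^n$ with $f_k(x)=0$ and $r_kB^n\subset f_k(D)$. Define $g_k(w)=f_k^{-1}(r_kw)$ for $w\in B^n$, and consider the embeddings
$$F_k:D\times B^n\to B^n\times D,\qquad F_k(z,w)=\bigl(f_k(z),g_k(w)\bigr).$$
Since $g_k(0)=x$ and $f_k(g_k(w))=r_kw$, the chain rule gives
$$J_{F_k}(x,0)=\det\bigl(f_k'(x)\,g_k'(0)\bigr)=r_k^n.$$
By Montel's theorem we may assume that $F_k$ converges locally uniformly to a map $F(z,w)=(f(z),g(w))$. Then $J_F(x,0)=s^n\neq0$, so by Lemma \ref{lem:limit}, $F$ embeds $D\times B^n$ in $B^n\times D$.

Thus $f$ embeds $D$ in $B^n$, with $f(x)=0$, and $g(B^n)\subset D$. For $w\in B^n$ the points $g_k(w)$ converge to the point $g(w)$ of $D$, near which $f_k\to f$ uniformly. Hence
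$$f(g(w))=\lim_{k\to\infty}f_k(g_k(w))=sw,$$
and $sB^n\subset f(D)$.
\end{proof}

\begin{rem}\label{rem:range}
In \cite{DGZ} the limit of the inverses is said to take values in $D$ because it is open, and in \cite{RY} the corresponding inclusions are deduced from injectivity. By themselves these properties place the values only in the interior of $\overline D$. That set is larger than $D$ for a punctured ball or a slit disc, for example. The step can be repaired by another use of Rouch\'e's theorem. In the proof above it is already contained in \eqref{eq:persist}.
\end{rem}

\section{Consequences of the proof}\label{sec:consequences}

The generalized Hurwitz theorem \cite[Theorem 2.2]{DGZ}, on which the original proof depends, follows from the same construction.

\begin{cor}\label{cor:hurwitz}
Let $D\subset\mathbb{C}^n$ be a bounded domain, $x\in D$ and $r>0$. Suppose that embeddings $f_k:D\to\mathbb{C}^n$ with $f_k(x)=0$ and $rB^n\subset f_k(D)$ converge locally uniformly to $f$. Then $f$ is an embedding and $rB^n\subset f(D)$.
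\end{cor}

\begin{proof}
Repeat the proof of Theorem \ref{thm:main} with $r_k=s=r$ and with target $\mathbb{C}^n\times D$. Montel's theorem is needed only for the maps $g_k$, which are uniformly bounded because $D$ is bounded.
\end{proof}

The shape of the ball played no part in \S\ref{sec:existence}. For bounded, balanced, convex models the next statement is \cite[Theorem 3.4]{RY}.

\begin{cor}\label{cor:model}
Let $D,\Omega\subset\mathbb{C}^n$ be bounded domains with $x\in D$ and $0\in\Omega$. There is a largest $r>0$ such that $r\Omega\subset f(D)$ for some embedding $f:D\to\Omega$ with $f(x)=0$.
\end{cor}

\begin{proof}
Affine maps show that small $r$ are admissible. Every admissible $r$ satisfies $r\Omega\subset\Omega$, so $r\leq1$. Now replace $B^n$ by $\Omega$ in the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Continuity and boundary behavior}\label{sec:continuity}

Two other principal results of \cite{DGZ} can be read off from one formula, without extremal maps. For $a,b\in B^n$ put $\rho(a,b)=\|\varphi(b)\|$, where $\varphi$ is an automorphism of $B^n$ with $\varphi(a)=0$. This is the pseudohyperbolic distance, a metric invariant under automorphisms \cite{DW}. We set $\rho(a,\emptyset)=1$. Then
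\begin{equation}\label{eq:formula}
s_D(z)=\sup_f\rho\bigl(f(z),B^n\setminus f(D)\bigr),
\end{equation}
where $f$ runs over all embeddings of $D$ in $B^n$. Indeed, each term is unchanged when $f$ is followed by an automorphism, and for $f(z)=0$ it is the largest $r$ with $rB^n\subset f(D)$. A planar form of \eqref{eq:formula} is \cite[Proposition 6.2]{DGZ}.

\begin{thm}[{\cite[Theorem 3.1]{DGZ}}]
The function $s_D$ is continuous on $D$.
\end{thm}

\begin{proof}
Suppose that $z+\delta B^n\subset D$, and let $w$ lie in this ball. By \eqref{eq:formula}, the triangle inequality and the Schwarz lemma,
$$|s_D(z)-s_D(w)|\leq\sup_f\rho(f(z),f(w))\leq\|z-w\|/\delta.\qedhere$$
\end{proof}

A Lipschitz estimate of this kind was obtained with extremal maps in \cite[\S3]{RY}. The following argument is essentially the original one, expressed through \eqref{eq:formula}.

\begin{thm}[{\cite[\S5]{DGZ}}]
Let $D\subset\mathbb{C}$ be bounded and finitely connected, and let $E$ be a component of $\overline{\mathbb{C}}\setminus D$. As $z\to E$, the value $s_D(z)$ tends to $0$ if $E$ is a point, and to $1$ otherwise.
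\end{thm}

\begin{proof}
If $E$ is not a point, let $f$ be a Riemann map of $\overline{\mathbb{C}}\setminus E$ onto $B^1$. The set $B^1\setminus f(D)$ is compact and $|f(z)|\to1$ as $z\to E$. So \eqref{eq:formula} gives $s_D(z)\to1$.

If $E=\{p\}$, choose $\delta>0$ with $p+\delta B^1\subset D\cup\{p\}$. Every embedding $f:D\to B^1$ extends holomorphically to $p$. The extension is open and $f$ is injective on $D$, so $f(p)\in B^1\setminus f(D)$. By \eqref{eq:formula} and the Schwarz lemma, $s_D(z)\leq|z-p|/\delta$ near $p$.
\end{proof}

\end{document}
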